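# Minimax mean testing under heavy tails and adversarial contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ points in $\mathbb R^d$, an $\varepsilon$ fraction of which were replaced by an adversary, and must decide whether the underlying mean is zero or has norm at least $\rho$. For Gaussian data, the sample complexity is known to be $\sqrt d/\rho^2+d\varepsilon^2/\rho^4$ up to logarithms. We determine it, for every $p>1$, when the only assumption is a bound on the $p$-th central moment of each one-dimensional projection. Write $p'=p/(p-1)$, and let $\rho\le1$ and $\varepsilon\le c\rho^{p'}$. The answer is $\sqrt d/\rho^{p'}+d\varepsilon/\rho^{2p'}$ for $p\le2$, and $\sqrt d/\rho^2+d\varepsilon^2/\rho^{2p'+2}$ for $p\ge3$. For $2<p<3$, the latter expression acquires the extra term $\varepsilon(\sqrt d/\rho^2)^{p'}$, whose necessity we prove using Hermitian forms over a finite field. The upper and lower bounds match up to constants for $p\le2$. For $p>2$, they match up to a factor $\log(e/\varepsilon)$ in one term.

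## 1 Introduction

Let $X_1,\dots,X_n$ be independent draws from an unknown distribution $P$ on $\mathbb R^d$ with mean $\mu$. Fix $p\in(1,\infty)$, and define the weak norm of a random vector $V$ by
$$w(V):=\sup_{\|u\|=1}\big(\mathbb E|\langle u,V\rangle|^p\big)^{1/p}.$$
We assume only that $P$ lies in $\mathcal P_p:=\{P:w(X_1-\mu)\le1\}$. The coordinates may be dependent, and the covariance is unknown and need not exist when $p<2$. An adversary inspects the sample and replaces at most $k$ points, producing $Y=(Y_1,\dots,Y_n)$. From $Y$ we test
$$H_0:\mu=0\qquad\text{versus}\qquad H_1:\|\mu\|\ge\rho .$$
Throughout, $n\ge2$, $0\le k\le n/8$ and $\varepsilon:=k/n$.

With clean Gaussian data, testing needs about $\sqrt d$ times fewer observations than estimating $\mu$. We ask how much of this saving survives when the data are both heavy-tailed and corrupted.

**Formal goal.** Let $d_H$ count the indices at which two samples differ. For a test $\psi$ with values in $[0,1]$, the worst-case errors are
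$$e_0(\psi):=\sup_{P\in\mathcal P_p:\,\mu=0}\mathbb E\sup_{d_H(X,Y)\le k}\psi(Y),\qquad e_1(\psi,\rho):=\sup_{P\in\mathcal P_p:\,\|\mu\|\ge\rho}\mathbb E\sup_{d_H(X,Y)\le k}\{1-\psi(Y)\}.$$
We seek the smallest $\rho$ at which both can be made small, with no restriction on $d$. Put
$$a:=1-\frac1p,\qquad x:=\varepsilon\sqrt{\frac dn},\qquad y:=\frac{\sqrt{d(k+1)}}n .$$
The answer is given by the critical radius $r_\star$, where
$$r_\star^2:=\begin{cases}\varepsilon^{2a}+y+y^{2a},&1<p\le2,\\[1mm] \varepsilon^{2a}+\dfrac{\sqrt d}n+x+x^{2a/(1+a)}+\sqrt d\Big(\dfrac\varepsilon n\Big)^a,&p>2.\end{cases}\tag{1}$$
Let $r$ be defined in the same way with $x$ replaced by $\bar x:=x\sqrt{\log(e/\varepsilon)}$, where $\bar x=0$ if $k=0$. Then $r=r_\star$ when $p\le2$ or $k=0$. Otherwise $r\le r_\star\log^{1/4}(e/\varepsilon)$.

**Related work.** The closest works are those of Narayanan (2022), Canonne et al. (2023) and Tang et al. (2026). The first two study our adversary for $N(\mu,I_d)$ data and obtain the sample complexity $\sqrt d/\rho^2+d\varepsilon^2/\rho^4$ up to polylogarithmic factors. Their strategy of finding a large subset on which a quadratic statistic is stable also underlies our test. Tang et al. point out that much less is known for contaminated non-Gaussian data. They give an efficient test for independent heavy-tailed coordinates under Huber contamination. We allow dependent coordinates, an adaptive adversary and infinite variance, and we prove lower bounds matching up to the factor above. Robust high-dimensional mean testing was first studied by Diakonikolas, Kane and Stewart (2017).

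Without contamination, the Gaussian rate $\rho^2\asymp\sqrt d/n$ is classical (see Baraud, 2002). Tests for unknown covariance include the U-statistic of Chen and Qin (2010) and the cross U-statistic of Kim and Ramdas (2024), which evaluates one half of the data along a direction supplied by the other. Li et al. (2023) study heavy-tailed change point testing. Wang, Oliveira and Gouleakis (2026) use our moment assumption with $p\ge2$, but their adversary truncates the population before sampling. In that model, $O(\sqrt d/\rho^2)$ observations suffice once $\rho$ exceeds a constant multiple of $\varepsilon^a$.

Estimation is better understood. The optimal error is of order $\sqrt{d/n}+\varepsilon^a$ for $p\ge2$ (Lugosi and Mendelson, 2021; Oliveira and Resende, 2025). For $p<2$ and clean data, it is of order $\sqrt{d/n}+(d/n)^a$ (Cherapanamjeri et al., 2022). The tests obtained from these bounds need $n$ at least linear in $d$.

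**Our contributions.** We prove that the minimax separation lies between constant multiples of $r_\star$ and $r$. To our knowledge, each of the following consequences is new.

- (i) *Testing without a variance.* For $p<2$ we obtain the exact order. With clean data and $\rho\le1$, testing takes $\sqrt d/\rho^{p'}$ observations, against $d/\rho^{p'}$ for estimation.
- (ii) *Interaction of tails and outliers.* For $p\ge3$, heavy tails alone cost nothing. Under contamination, they multiply the Gaussian term $d\varepsilon^2/\rho^4$ by $\rho^{-2/(p-1)}$.
- (iii) *A transition at the third moment.* The last term of (1) is redundant for $p\ge3$ and can dominate for every $2<p<3$.

**Organization.** Section 2 presents the test and its validity. Section 3 gives the upper and lower bounds. Section 4 describes the construction needed between two and three moments, and Section 5 concludes. All proofs are in Appendix A.

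**Notation.** We write $p'=1/a$ and $[n]=\{1,\dots,n\}$. The symbol $\delta_z$ is a point mass, and $\mathbf e_j$ is a standard basis vector. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $p$ and, in upper bounds, on the error level $\delta$.

## 2 A robust test for the mean

### 2.1 The procedure

Set $L:=\max\{1,r^{-1/(p-1)}\}$ and $\tau:=C_1L\sqrt d$. The test $\psi_\star$ has two steps.

1. **Screening.** Reject if more than $n/2$ of the norms $\|Y_i\|$ exceed $\tau/4$.
2. **Inference.** Otherwise put $\tilde Y_i:=Y_i\mathbf 1\{\|Y_i\|\le\tau\}$ and $U_J(Y):=\sum_{i\ne j\in J}\langle\tilde Y_i,\tilde Y_j\rangle$ for $J\subseteq[n]$. Reject if
$$T:=\min_{|I|\ge n-k}\ \max_{J\subseteq I,\ |J|\ge n-2k}U_J(Y)\ >\ C_2n^2r^2 .$$

Two remarks explain the design.

- Let $I_0$ be the set of uncorrupted indices. Choosing $I=I_0$ bounds $T$ from above, and choosing $J=I\cap I_0$ bounds it from below. Hence, for every adversary,
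$$\min_{|J|\ge n-2k}U_J(X)\le T\le\max_{|J|\ge n-2k}U_J(X).\tag{2}$$
Only the clean sample needs to be analyzed.
- The truncation level is set by the target radius. It may discard mass of order $r^{p'}$, which can be far larger than $\varepsilon$. This limits the length of the vectors the adversary can use, at a bias of order $r$.

### 2.2 Validity

**Theorem 2.1.** *For each $\delta\in(0,1)$ there are $C_1,C_2$, depending only on $p$ and $\delta$, such that $e_0(\psi_\star)\le\delta$.*

The proof controls all the subsets in (2) by splitting the sample at random. One part supplies a family of directions, and the other part is evaluated along them. Given the first part, the directions are fixed, so one-dimensional moment bounds apply.

## 3 Power analysis

### 3.1 Upper bound

**Theorem 3.1.** *With $C_1,C_2$ as in Theorem 2.1, there is $C_3=C_3(p,\delta)$ such that $e_1(\psi_\star,\rho)\le\delta$ whenever $\rho\ge C_3r$.*

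### 3.2 Lower bound

**Theorem 3.2.** *There is $c=c(p)>0$ such that, if $\rho\le cr_\star$, every test satisfies $e_0(\psi)+e_1(\psi,\rho)\ge0.7$.*

The terms $\varepsilon^{2a}$, $\sqrt d/n$ and $x$ reflect known obstructions. The term $x^{2a/(1+a)}$ comes from a mixture of a common light component and a rare heavy one. Their means cancel under the null and add under the alternative, and the adversary spends its whole budget on the rare component.

For $p\ge3$ we have $a\ge2/3$, so
$$\sqrt d\,(\varepsilon/n)^a\le\sqrt d\,(\varepsilon/n)^{2/3}=(\sqrt d/n)^{1/3}x^{2/3}\le\sqrt d/n+x.\tag{3}$$
The last term of (1) can then be dropped. Solving for $n$ gives the sample complexity.

**Corollary 3.3.** *Let $0<\rho\le1$, $0\le\varepsilon\le c\rho^{p'}$ and $k=\lfloor\varepsilon n\rfloor$. Define*
$$n_\star:=\begin{cases}\dfrac{\sqrt d}{\rho^{p'}}+\dfrac{d\varepsilon}{\rho^{2p'}},&1<p\le2,\\[3mm] \dfrac{\sqrt d}{\rho^2}+\dfrac{d\varepsilon^2}{\rho^{2p'+2}}+\varepsilon\Big(\dfrac{\sqrt d}{\rho^2}\Big)^{p'},&2<p<3,\\[3mm] \dfrac{\sqrt d}{\rho^2}+\dfrac{d\varepsilon^2}{\rho^{2p'+2}},&p\ge3.\end{cases}$$
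*If $n\le cn_\star$, every test has total error at least $0.7$. If $n\ge Cn_\star$, with $\varepsilon^2$ replaced by $\varepsilon^2\log(e/\varepsilon)$ when $p>2$, both errors of $\psi_\star$ are at most $\delta$. Here $c,C>0$ depend only on $p$ and $\delta$.*

The restriction on $\varepsilon$ is necessary up to its constant, because $r_\star\ge\varepsilon^a$. As an example, fix $\rho$ and take $\varepsilon=d^{-1/4}$. Then $n_\star$ has order $d^{3/4}$ for $p\le2$, order $d^{p'/2-1/4}$ for $2<p<3$, and order $d^{1/2}$ for $p\ge3$.

## 4 Between two and three moments

The hardest part of Theorem 3.2 is the following statement.

**Proposition 4.1.** *Let $2\le p\le3$ and $k\ge1$. There is $c=c(p)>0$ such that, if $\rho^2\le c\sqrt d\,(\varepsilon/n)^a$, every test has total error at least $0.7$.*

We outline the construction here and give the proof in Appendix A.4.

- Since $\|\mu\|^2=\mathbb E\langle X_1,X_2\rangle$, the signal can be carried by a few unusually large inner products. If only about $k$ pairs are affected, the adversary can remove them.
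- When $d^{p/2}\lesssim n^2/k$, repeated observations supply such pairs. In higher dimensions, the moment constraint forces repeated components to be too short.
- We therefore use vectors built from characters of Hermitian forms. They have small weak norm and skewed inner products. We combine them across geometric scales so that the null and alternative agree at every scale except the largest ones.

## 5 Conclusion

We determined the minimax separation for mean testing under any finite moment of order $p>1$ and adaptive contamination. The result is sharp up to constants for $p\le2$, and up to a factor $\log^{1/4}(e/\varepsilon)$ for $p>2$. We do not know whether that factor can be removed. Our test searches over subsets, so we make no claim of computational efficiency. It also uses $p$, $k$ and the moment bound, and we have not optimized the dependence on $\delta$.

## Appendix A Proofs and technical lemmas

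We use symmetrization, the contraction principle (Ledoux and Talagrand, 1991) and the following standard facts. Here the $Z_j$ are independent centered real variables, and $\zeta$ is a standard Gaussian vector.

- **(F1)** The Marcinkiewicz–Zygmund inequality gives $\|\sum Z_j\|_{L^p}^s\lesssim\sum\|Z_j\|_{L^p}^s$ with $s=\min(p,2)$.
- **(F2)** For $p>2$ and $t>0$, the Fuk–Nagaev inequality (Nagaev, 1979) gives
$$\mathbb P\Big(\big|\textstyle\sum Z_j\big|>t\Big)\lesssim t^{-p}\sum\mathbb E|Z_j|^p+\exp\big(-c_pt^2/\sum\mathbb EZ_j^2\big).$$
- **(F3)** If $\nu$ is a product measure on $n$ coordinates, any law $\nu'$ can be coupled with it so that $\mathbb E\,d_H\le\sqrt{n\,\mathrm{KL}(\nu'\|\nu)/2}$ (Marton, 1986).
- **(F4)** If $\Gamma$ is a standard Gaussian matrix with $d$ rows and $\mathcal T$ is bounded, Chevet's inequality (Gordon, 1985) gives
$$\mathbb E\sup_{z\in\mathcal T}\|\Gamma z\|\le\sqrt d\sup_{z\in\mathcal T}\|z\|+\mathbb E\sup_{z\in\mathcal T}\langle\zeta,z\rangle.$$

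Also, $\|z\|^p$ is a constant multiple of $\mathbb E|\langle\zeta,z\rangle|^p$. Hence every orthogonal projection $\Pi$ of rank $j$ satisfies
$$\mathbb E\|\Pi V\|^p\lesssim w(V)^p\,\mathbb E\|\Pi\zeta\|^p\lesssim j^{p/2}w(V)^p.\tag{4}$$

### A.1 A stability lemma

**Lemma A.1.** *Let $W_1,\dots,W_n$ be i.i.d. and centered in $\mathbb R^d$, with $w(W_1)\le3$ and $\|W_1\|\le2\tau$. Then*
$$\mathbb E\max_{|J|\ge n-2k}\Big|\sum_{i\ne j\in J}\langle W_i,W_j\rangle\Big|\lesssim n^2r^2 .$$

*Proof.* Put $\kappa=2k$, $b=\kappa^an^{1/p}$, $F=\|\mathbb EW_1W_1^\top\|_{\mathrm F}$ and $s(S)=\sum_{i\in S}W_i$. Note that $b\lesssim n\varepsilon^a\le nr$. With independent random signs $\xi_j$, define
$$A=\max_{I\subseteq[n]}\mathbb E\max_S\Big|\Big\langle s(S),\sum_{j\notin I}\xi_jW_j\Big\rangle\Big|,\qquad B=\max_{I\subseteq[n]}\mathbb E\max_{S,S'}|\langle s(S),s(S')\rangle| .$$
Here $S\subseteq I$ and $S'\subseteq I^c$ have size at most $\kappa$. Both quantities are finite. They vanish if $k=0$, so we assume $k\ge1$ when bounding them.

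**Splitting.** For a uniformly random $I\subseteq[n]$ and any $J$,
$$\sum_{i\ne j\in J}\langle W_i,W_j\rangle=4\,\mathbb E_I\langle s(J\cap I),s(J\setminus I)\rangle.\tag{5}$$
If $|J|\ge n-2k$, the inner product has the form $\langle s(I)-s(S),\,s(I^c)-s(S')\rangle$. We expand it into four terms. The first has second moment at most $n^2F^2$. By symmetrization, each mixed term has expected maximum at most $2A$. So the expectation in the lemma is at most $4(nF+4A+B)$.

**The term $B$.** Fix $I$ and condition on $(W_i)_{i\in I}$. Let
$$D=\max_S\|s(S)\|,\qquad t=3D(n/\kappa)^{1/p},\qquad f(z)=(|z|-t)_+ .$$
We may assume $D>0$. Then
$$|\langle s(S),s(S')\rangle|\le\kappa t+\sum_{j\notin I}f(\langle s(S),W_j\rangle).$$
Each summand has conditional mean at most $(3D)^pt^{1-p}=\kappa t/n$, and $\kappa t=3bD$. Since $f$ is 1-Lipschitz, symmetrization and contraction give
$$\mathbb E\max_{S,S'}|\langle s(S),s(S')\rangle|\le6b\,\mathbb ED+2A.$$
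Applying (5) to sets of size at most $\kappa$ shows that $\mathbb ED^2\le4\kappa\tau^2+4B$. Thus $B\le2A+12b\sqrt{\kappa\tau^2+B}$, and so
$$B\lesssim A+b\sqrt\kappa\,\tau+b^2 .$$
It remains to prove that $nF+A+b\sqrt\kappa\,\tau\lesssim n^2r^2$. For $i\in I$, write $R_i=\langle W_i,\sum_{j\notin I}\xi_jW_j\rangle$.

**Case $p>2$.** Here $F\le9\sqrt d$, so $nF\lesssim n^2r^2$. Apply (F2) given $W_i$, and then average using (4):
$$\mathbb P(|R_i|>t)\lesssim nd^{p/2}t^{-p}+e^{-ct^2/(n\tau^2)} .$$
Since $\sum_{i\in S}|R_i|\le\kappa t+\sum_{i\in I}(|R_i|-t)_+$, integration gives, for every $t>0$,
$$A\lesssim\kappa t+n^2d^{p/2}t^{1-p}+n^{3/2}\tau e^{-ct^2/(n\tau^2)} .$$
The choice $t=\sqrt d\,(n^2/\kappa)^{1/p}+\tau\sqrt{n\log(e/\varepsilon)/c}$ yields
$$A\lesssim n^2\{\sqrt d(\varepsilon/n)^a+\bar xL\}.$$
Also $b\sqrt\kappa\,\tau\le\kappa\tau\sqrt n\lesssim n^2\bar xL$. Finally, $\bar xL\le r^2$. This is immediate if $r\ge1$, and it follows from $\bar x\le r^{(1+a)/a}=r^{2+1/(p-1)}$ if $r<1$.

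**Case $p\le2$.** Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\mathbb EW_1W_1^\top$, and let $\Pi_j$ project onto the first $j$ eigenvectors. By (4),
$$j\lambda_j\le\mathbb E\|\Pi_jW_1\|^2\lesssim\tau^{2-p}j^{p/2}.$$
Therefore $F^2\lesssim\tau^{4-2p}\sum_{j\le d}j^{p-2}\lesssim dL^{4-2p}$. By Cauchy–Schwarz and $\mathbb ER_i^2\le nF^2$, we have $A\le\sqrt\kappa\,nF$. Hence
$$nF+A+b\sqrt\kappa\,\tau\lesssim n^2\big(yL^{2-p}+\varepsilon^ayL\big).$$
If $r\ge1$, both terms in parentheses are at most $y\le r^2$. If $r<1$, both are at most $r^2$ because $y\le r^{p/(p-1)}$ and $\varepsilon^a\le r$. ∎

### A.2 Proofs of Theorems 2.1 and 3.1

By (4) and Markov's inequality, we can choose $C_1$ so that
$$q:=\mathbb P(\|X_1-\mu\|\ge\tau/4)\le\delta L^{-p}/16.$$
Let $\mathcal E$ be the event that at most $n/8$ indices satisfy $\|X_i-\mu\|\ge\tau/4$. It has probability at least $1-\delta/2$. On $\mathcal E$, whatever the adversary does, screening does not reject if $\mu=0$ and does reject if $\|\mu\|>\tau/2$. We may thus assume $\|\mu\|\le\tau/2$.

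Let $B_i=\mathbf 1\{\|X_i\|\le\tau\}$, $\tilde\mu=\mathbb E[X_1\mid B_1=1]$ and $W_i=B_i(X_i-\tilde\mu)$. Since $\mathbb P(B_1=0)\le q$, Hölder's inequality gives
$$\|\tilde\mu-\mu\|\le2q^a\le2\min(1,r).$$
In particular, the $W_i$ satisfy the assumptions of Lemma A.1. With $N_J=\sum_{i\in J}B_i$,
$$U_J(X)=N_J(N_J-1)\|\tilde\mu\|^2+2(N_J-1)\sum_{i\in J}\langle\tilde\mu,W_i\rangle+\sum_{i\ne j\in J}\langle W_i,W_j\rangle .$$
For the linear term, apply (F1) to the full sum and Hölder's inequality to the omitted indices:
$$\mathbb E\max_{|J|\ge n-2k}\Big|\sum_{i\in J}\langle\tilde\mu,W_i\rangle\Big|\lesssim\|\tilde\mu\|\big(n^{1/\min(p,2)}+k^an^{1/p}\big)\lesssim nr\|\tilde\mu\| .$$
On $\mathcal E$ we have $N_J\ge5n/8>1$, so $n^2/6\le N_J(N_J-1)\le n^2$. Lemma A.1, Markov's inequality and (2) now give a constant $K=K(p,\delta)$ such that, with probability at least $1-\delta$, every admissible $Y$ satisfies
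$$\tfrac16\|\tilde\mu\|^2-Kr(r+\|\tilde\mu\|)\le T/n^2\le\|\tilde\mu\|^2+Kr(r+\|\tilde\mu\|),$$
and $\mathcal E$ holds.

Under the null, $\|\tilde\mu\|\le2r$, so $C_2=4+3K$ proves Theorem 2.1. Under the alternative, $\|\tilde\mu\|\ge(C_3-2)r$. The lower bound then exceeds $C_2r^2$ when $C_3$ is large, which proves Theorem 3.1. ∎

### A.3 Proofs of Theorem 3.2 and Corollary 3.3

Call $s>0$ *hidden* if there are random distributions $P_0,P_1$ and samples $X^0,X^1$ on one probability space such that $X^\sigma\sim P_\sigma^{\otimes n}$ given $P_\sigma$, and each of the following events has probability at least $0.9$:

1. $P_0$ has mean zero and weak norm $\lesssim1$.
2. $P_1$ has centered weak norm $\lesssim1$, and its mean has squared norm $\gtrsim s$.
3. $d_H(X^0,X^1)\le k$.

Suppose $s$ is hidden. Rescale both distributions by one constant so that the weak norms in these events are at most one. On the third event,
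$$\sup_{d_H(X^0,Y)\le k}\psi(Y)+1-\psi(X^1)\ge1.$$
Taking expectations gives $0.9\le(e_0+0.1)+(e_1+0.1)$ whenever $\rho^2\le cs$. So the total error is at least $0.7$ for such $\rho$.

It suffices to obtain this conclusion for each nonzero term of (1). We repeatedly use that $\|\zeta\|^2\asymp d$ with probability at least $0.95$ when $\zeta\sim N(0,I_d)$.

**The term $\varepsilon^{2a}$.** Take $q=\varepsilon/10$, $P_0=\delta_0$ and $P_1=(1-q)\delta_0+q\delta_{q^{-1/p}\mathbf e_1}$. The mean of $P_1$ has norm $q^a$, and $\mathbb E\,d_H=k/10$.

**The terms $\sqrt d/n$ and $x$.** These Gaussian bounds are known, and we include a short proof. Take $P_0=N(0,I_d)$ and $P_1=N(\mu,I_d)$ with $\mu\sim N(0,\gamma I_d)$. The divergence of the law of $X^1$ from that of $X^0$ is
$$\tfrac d2\{n\gamma-\log(1+n\gamma)\}\le dn^2\gamma^2/4.$$
For $\gamma=1/(10n\sqrt d)$, Pinsker's inequality gives a coupling with $X^0=X^1$ with probability at least $0.9$. For $\gamma=k/(10n^{3/2}\sqrt d)$, (F3) gives $\mathbb E\,d_H\le k/10$. In both cases $\gamma d$ is hidden.

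**The term $x^{2a/(1+a)}$.** We may assume $x\le1$, since otherwise $x$ is larger. Put $q=x^{1/(1+a)}/20$ and $\lambda=q^a/(1-q)$. For $\theta\sim N(0,I_d/d)$, let
$$P^\pm_\theta=(1-q)N(\lambda\theta,I_d)+q\,N(\pm q^{-1/p}\theta,\ q^{-2/p}I_d).$$
Both have weak norm $\lesssim1+\|\theta\|$. The mean of $P_\theta^-$ is zero, and that of $P_\theta^+$ is $2q^a\theta$.

The component labels and the observations from the first component have the same marginal law in both models. Generate them once and use them in both samples. Given these data, $\theta$ has a posterior $N(\bar\theta,vI_d)$. If $N$ labels indicate the first component, then
$$\mathbb E[\|\bar\theta\|^2\mid\text{labels}]=\frac{N\lambda^2}{d+N\lambda^2}\le\frac{n\lambda^2}d.$$
Draw $\eta\sim N(0,vI_d)$, and set $P_1=P^+_{\bar\theta+\eta}$ and $P_0=P^-_{\bar\theta-\eta}$. Both parameters have the correct posterior law.

After multiplication by $q^{1/p}$, each remaining observation has law $N(\eta+\bar\theta,I_d)$ on one side and $N(\eta-\bar\theta,I_d)$ on the other. These laws are within total variation $\|\bar\theta\|$. Coupling each such pair maximally gives
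$$\mathbb E\,d_H\le nq\lambda\sqrt{n/d}\le2nq^{1+a}\sqrt{n/d}\le k/10.$$
Thus $q^{2a}\asymp x^{2a/(1+a)}$ is hidden.

**The term $y^{2a}$ for $p\le2$.** We may assume $y\le1$, since otherwise $y$ is at least as large. Put $q=y/3$. An observation is zero with probability $1-q$. Otherwise it equals $\pm\sqrt d\,q^{-1/p}\mathbf e_j$, with $j$ uniform on $[d]$. Under $P_0$, each observation has a fresh uniform sign. Under $P_1$, one uniform sign is fixed in advance for each coordinate.

In both cases, the $p$-th absolute moment along a unit vector $u$ is $d^{p/2-1}\sum_j|u_j|^p\le1$. The mean of $P_1$ has norm $q^a$. Obtain $X^0$ from $X^1$ by redrawing the sign whenever a coordinate is revisited. Then $\mathbb E\,d_H\le n^2q^2/(2d)=(k+1)/18$, so $\mathbb P(d_H\ge k+1)\le1/18$.

**The remaining terms.** For $2<p\le3$, the term $\sqrt d(\varepsilon/n)^a$ is covered by Proposition 4.1. For $p>3$, it is redundant by (3). For $p\le2$, we have $y\le\sqrt d/n+\sqrt d(\varepsilon/n)^{1/2}$. The second summand is covered by Proposition 4.1 with exponent 2, because $\mathcal P_2\subseteq\mathcal P_p$. This proves Theorem 3.2.

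Corollary 3.3 follows by comparing each term of $r_\star^2$ and $r^2$ with $\rho^2$, using $(1+a)/a=p'+1$ and (3). Rounding changes only constants. Indeed, $k\asymp\varepsilon n$ if $\varepsilon n\ge1$. If $\varepsilon n<1$, then (1) evaluated at $k=\varepsilon n$ is within a constant factor of its value at $k=0$. ∎

### A.4 Proof of Proposition 4.1

We need two lemmas. The first is a random embedding in the spirit of Bennett et al. (1977).

**Lemma A.2.** *Let $V$ be a finitely supported random vector with $\mathbb E\|V\|^p\lesssim1$ and $w(V)\lesssim d^{-1/2}$. Let $\Gamma$ be an independent standard Gaussian matrix with $d$ rows. With probability at least $0.95$, the law of $\Gamma V$ given $\Gamma$ has weak norm $\lesssim1$.*

*Proof.* By duality, this weak norm equals $\sup_{z\in\mathcal T}\|\Gamma z\|$, where $\mathcal T=\{\mathbb E[fV]:\|f\|_{L^{p'}}\le1\}$. By (F4), its expectation is $\lesssim\sqrt d\,w(V)+(\mathbb E\|V\|^p)^{1/p}$. Apply Markov's inequality. ∎

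Fix the prime $Q=101$, and let $\chi(s)=e^{2\pi is/Q}$ on $\mathbb F_Q$. For a $t\times t$ Hermitian matrix $H$ over $\mathbb F_{Q^2}$, define
$$\varphi_t(H):=Q^{-t}\big(\chi(z^*Hz)\big)_{z\in\mathbb F_{Q^2}^t}.$$
We view this complex unit vector as a real one, and we set $\varphi_0=1$. The character sum in the next lemma is classical (see Carlitz and Hodges, 1955).

**Lemma A.3.** *Let $t\ge1$, and let $H$ be uniformly distributed.*

(a) *For every fixed $H'$, the inner product $\langle\varphi_t(H),\varphi_t(H')\rangle$ has mean $Q^{-2t}$. It equals $(-Q)^{j-t}$ with probability $\pi_{t,j}:=\mathbb P(\dim\ker H=j)$, for $0\le j\le t$. Moreover, $\pi_{t,j}\le2Q^{-j^2}$ and $\pi_{t,1}\ge1/(2Q)$.*

(b) *For every unit vector $u$, $\|\langle u,\varphi_t(H)\rangle\|_{L^4}\le2Q^{2-t}$.*

*Proof.* (a) Every Hermitian matrix is congruent to a diagonal matrix with entries in $\{0,1\}$. The map $z\mapsto z^{Q+1}$ takes each nonzero value in $\mathbb F_Q$ exactly $Q+1$ times, so $\sum_{z\in\mathbb F_{Q^2}}\chi(z^{Q+1})=-Q$. Hence
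$$\langle\varphi_t(H),\varphi_t(H')\rangle=Q^{-2t}\sum_z\chi\big(z^*(H-H')z\big)=(-Q)^{-\operatorname{rank}(H-H')}.$$
The matrix $H-H'$ is uniform, and only $z=0$ contributes to the mean.

There are at most $2Q^{2j(t-j)}$ subspaces of dimension $j$. Each lies in $\ker H$ with probability $Q^{(t-j)^2-t^2}$. This gives $\pi_{t,j}\le2Q^{-j^2}$.

The expected number of lines in $\ker H$ is at least $Q^{2t-2}Q^{1-2t}=1/Q$. Kernels of dimension at least two contribute at most $\sum_{j\ge2}4Q^{2j-2-j^2}\le5/Q^2$ to this expectation. So $\pi_{t,1}\ge1/(2Q)$.

(b) Let $f=\sum_zu_z\chi(z^*Hz)$, where $\sum|u_z|^2=1$. The functions $H\mapsto\chi(\operatorname{tr}HB)$, indexed by Hermitian $B$, are orthonormal. Expanding $f^2$ in them gives
$$\mathbb E|f|^4=\sum_B\Big|\sum_{zz^*+z'z'^*=B}u_zu_{z'}\Big|^2 .$$
If $B\ne0$, then $z$ and $z'$ lie in the column space of $B$, which has dimension at most two. The inner sum has at most $Q^8$ terms, so these $B$ contribute at most $Q^8$ in total by Cauchy–Schwarz.

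If $B=0$, then $z$ and $z'$ span the same space. Each vector has at most $Q^2$ partners, so the inner sum has modulus at most $Q^2$. Thus $\mathbb E|f|^4\le Q^8+Q^4$. Every projection of $\varphi_t(H)$ on a unit vector has the form $Q^{-t}\operatorname{Re}f$, which proves the claim. ∎

Now put $m=\lceil2000n^2/k\rceil$. It suffices to show that $\sqrt d\,m^{-a}$ is hidden.

#### A.4.1 The case $d^{p/2}\le m$

Let $M=\lceil d^{p/2}\rceil$ and $q=\sqrt{M/m}\le1$. With probability $q$, let $V=q^{-1/p}\mathbf e_j$ for a uniform $j\in[M]$. Otherwise let $V=0$. Then $\mathbb E\|V\|^p=1$ and $w(V)\le M^{-1/p}\le d^{-1/2}$.

Let $P_1$ be the law of $\Gamma V$ given $\Gamma$, so that Lemma A.2 applies. Its mean is an isotropic Gaussian vector with expected squared norm
$$dq^{2a}/M=dM^{-1/p}m^{-a}\asymp\sqrt d\,m^{-a}.$$
Let $P_0=(1-q)\delta_0+qN(0,q^{-2/p}I_d)$. Obtain $X^0$ from $X^1$ by using a fresh Gaussian vector whenever a column of $\Gamma$ is reused. Then $\mathbb E\,d_H\le n^2q^2/(2M)\le k/10$, as required.

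#### A.4.2 The case $d^{p/2}>m$

**Step 1: scales.** Let $\ell$ be the smallest positive even integer with $Q^{4\ell}\ge dm^{-2/p}$. Put $h_l=Q^{-2\ell}(-Q)^{-l}$ for $l\in\mathbb Z$. Then
$$Q^{-4}m^{1/p}/\sqrt d\le h_0\le m^{1/p}/\sqrt d.\tag{6}$$
For $0\le l\le\ell$, define
$$(t_l,v_l)=\begin{cases}(2(\ell-l)+1,\ Q^{-3l}),&l<\ell\text{ even},\\(2(\ell-l),\ Q^{-3l-1}),&l<\ell\text{ odd},\\(0,\ Q^{-3\ell}),&l=\ell.\end{cases}$$
Let $g_l$ be the law of $v_l\langle\varphi_{t_l}(H),\varphi_{t_l}(H')\rangle$. By Lemma A.3,
$$g_l=\sum_j\pi_{t_l,j}\,\delta_{h_{l+1-j}}\quad(l<\ell),\qquad g_\ell=\delta_{h_\ell}.$$
In every case,
$$v_l\le Q^{-3l},\qquad\int h\,g_l(dh)=v_lQ^{-2t_l}\le h_0^2Q^l\le h_0.\tag{7}$$

**Step 2: cancellation.** For signed measures on $\{h_l\}$, put $\|\nu\|_*=\sum_l|\nu\{h_l\}|Q^{-3l/2}$. On measures supported on $\{h_0,\dots,h_\ell\}$, define a linear map $G$ by
$$G\delta_{h_l}=g_l/g_l\{h_l\}-\delta_{h_l}.$$
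By Lemma A.3(a), its operator norm is at most
$$2Q\Big(Q^{-3/2}+2\sum_{j\ge2}Q^{-j^2+3(j-1)/2}\Big)<\frac14 .$$
Let $\Pi$ denote restriction to $\{h_0,\dots,h_\ell\}$. A Neumann series gives a solution of $\nu+\Pi G\nu=\delta_{h_0}$ with $\|\nu\|_*\le4/3$. Set $\beta_l=\nu\{h_l\}/g_l\{h_l\}$ and $\eta=G\nu-\Pi G\nu$. Then
$$\sum_{l=0}^\ell\beta_lg_l=\delta_{h_0}+\eta,\qquad\sum_{l=0}^\ell|\beta_l|Q^{-3l/2}\le3Q.\tag{8}$$
The measure $\eta$ is supported on $\{h_l:l<0\}$ and has $\|\eta\|_*\le1/3$. Therefore its total mass satisfies $\|\eta\|_1\le1/3$, and $\int|h|\,d|\eta|\le h_0/3$.

**Step 3: feature vectors.** For each $l$ with $\beta_l\ne0$, put
$$R_l=\lceil|\beta_l|Q^{3l/2}\rceil,\qquad M_l=\lceil mR_l/|\beta_l|\rceil\ge mQ^{3l/2}.$$
Sums over $l$ below run over these indices. Both $|\beta_l|/m-R_l/M_l$ and $R_l/M_l^2$ lie in $[0,|\beta_l|/(mM_l)]$. Hence (7) and (8) give
$$\sum_l\Big|\frac{|\beta_l|}m-\frac{R_l}{M_l}\Big|\le\frac{3Q}{m^2},\qquad\sum_l\frac{R_l}{M_l^2}\le\frac{3Q}{m^2},\qquad\sum_lR_lv_l\le3Q+2.\tag{9}$$

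A *block of type $l$* is the random vector $\sqrt{v_l}\,\mathbf e_j\otimes\varphi_{t_l}(H)$, where the label $j\in[M_l]$ and the matrix $H$ are independent and uniform. Assign type $l$ to side 1 if $\beta_l>0$, and to side 0 if $\beta_l<0$. Let $\Phi_\sigma$ be the concatenation of independent blocks, with $R_l$ blocks of each type $l$ on side $\sigma$. The squared norm $\omega_\sigma:=\|\Phi_\sigma\|^2$ is deterministic and at most $3Q+2$.

By Lemma A.3(b) and $2\le p\le4$, the projection of a type-$l$ block on $u=(u_1,\dots,u_{M_l})$ has $p$-th absolute moment
$$\lesssim(v_lQ^{-2t_l})^{p/2}M_l^{-1}\sum_j\|u_j\|^p\le(v_lQ^{-2t_l}M_l^{-2/p})^{p/2}\|u\|^p .$$
By (6), (7) and $p\le3$,
$$v_lQ^{-2t_l}M_l^{-2/p}\le h_0^2m^{-2/p}Q^{l-3l/p}\le1/d .$$
Applying (F1) to the independent centered blocks gives $w(\Phi_\sigma-\mathbb E\Phi_\sigma)\lesssim d^{-1/2}$.

Define $\nu_\sigma=\sum_{l\text{ on side }\sigma}(R_l/M_l)g_l$ and $\gamma_\sigma=\int h\,d\nu_\sigma$. Since $m\ge18Q$, it follows from (7)–(9) that
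$$\|\nu_1-\nu_0\|_1\le\frac4{3m}+\frac{3Q}{m^2}\le\frac2m,\qquad\gamma_1-\gamma_0\ge\frac{2h_0}{3m}-\frac{3Qh_0}{m^2}\ge\frac{h_0}{2m}.\tag{10}$$
Lemma A.3(a) also shows that $\langle\Phi_\sigma,\mathbb E\Phi_\sigma\rangle=\gamma_\sigma$ for every realization of $\Phi_\sigma$.

**Step 4: the distributions.** Append one coordinate by setting
$$\Psi_\sigma=\big(\Phi_\sigma-\mathbb E\Phi_\sigma,\ \sqrt{\gamma_\sigma-\gamma_0}\big).$$
Let $\Gamma_\sigma$ be a standard Gaussian matrix with $d$ rows. Let $P_\sigma$ be the law, given $\Gamma_\sigma$, of
$$\Gamma_\sigma\Psi_\sigma+\sqrt{\omega_{1-\sigma}}\,\zeta,$$
where $\zeta\sim N(0,I_d)$ is independent.

By Lemma A.2, each $P_\sigma$ has centered weak norm $\lesssim1$ with probability at least $0.95$. The mean of $P_0$ is zero. The mean of $P_1$ is an isotropic Gaussian vector, and by (6) and (10) its expected squared norm is
$$d(\gamma_1-\gamma_0)\gtrsim\sqrt d\,m^{-a}.$$
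This verifies the first two conditions in the definition of a hidden scale.

Let $\Phi_{\sigma,1},\dots,\Phi_{\sigma,n}$ be the feature vectors of the $n$ observations. Condition on them and integrate over $\Gamma_\sigma$. The $d$ coordinate sequences of $X^\sigma$ are then independent $N(0,K^\sigma)$ vectors, where
$$K^\sigma_{ii}=\omega_0+\omega_1-\gamma_0,\qquad K^\sigma_{ij}=\langle\Phi_{\sigma,i},\Phi_{\sigma,j}\rangle-\gamma_0\quad(i\ne j).\tag{11}$$

**Step 5: the coupling.** We generate the features on both sides in the order $i=1,\dots,n$. Given the past, the row $(\langle\Phi_{\sigma,i},\Phi_{\sigma,j}\rangle)_{j<i}$ is a sum of independent contributions, one from each block.

Consider a block of type $l$. Let $N$ count the earlier observations that share their label in this block with another earlier observation. Then $\mathbb EN\le n^2/M_l$. By Lemma A.3(a), the contribution of the block is within total variation $N/M_l$ of the following law. With probability $(i-1)/M_l$, one uniformly chosen coordinate receives a draw from $g_l$. Otherwise the contribution is zero.

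Replacing this Bernoulli number of draws by a Poisson number with the same mean costs at most $n^2/M_l^2$ more in total variation. After these replacements in every block, the entries of the row are independent compound Poisson variables with intensity measure $\nu_\sigma$. The resulting row laws on the two sides are within total variation $n\|\nu_1-\nu_0\|_1$.

Couple the two actual rows maximally, and then draw each new feature vector conditionally on its row. This preserves the i.i.d. law on each side. By (9), (10) and $m\ge6Qn$, the rows differ with probability at most
$$2n^2\sum_l\frac{R_l}{M_l^2}+\frac{2n}m\le\frac{6Qn^2}{m^2}+\frac{2n}m\le\frac{3n}m .$$

Let $S$ be the set of indices whose rows differ. Then $\mathbb E|S|\le3n^2/m\le k/10$. By (11), $K^0$ and $K^1$ agree on $S^c\times S^c$. We can therefore draw the two conditionally Gaussian samples so that they coincide on $S^c$. Finally, draw each $\Gamma_\sigma$ from its conditional law given the features and the sample on its own side.

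Each pair $(P_\sigma,X^\sigma)$ now has the law specified in Step 4, and $d_H(X^0,X^1)\le|S|\le k$ with probability at least $0.9$. Hence $\sqrt d\,m^{-a}\asymp\sqrt d\,(\varepsilon/n)^a$ is hidden. ∎
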